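\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=purple,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathcal R}
\newcommand{\Ucat}{\mathcal U}
\newcommand{\Lcat}{\mathcal L}
\newcommand{\Xcat}{\mathcal X}
\newcommand{\B}{\mathbf B}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\op}{{\operatorname{op}}}
\newcommand{\asc}{{\operatorname{asc}}}
\newcommand{\dsc}{{\operatorname{dsc}}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Coend}{\operatorname{Coend}}
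\newcommand{\coker}{\operatorname{coker}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\soc}{\operatorname{soc}}
\newcommand{\hd}{\operatorname{hd}}
\newcommand{\lmod}{\text{-}\mathrm{mod}}
\newcommand{\lfdmod}{\text{-}\mathrm{mod}_{\mathrm{lfd}}}
\newcommand{\fdmod}{\text{-}\mathrm{mod}_{\mathrm{fd}}}
\newcommand{\comod}{\mathrm{comod}\text{-}}
\newcommand{\fdcomod}{\mathrm{comod}_{\mathrm{fd}}\text{-}}
\newcommand{\arxiv}[1]{\texttt{arXiv:#1}}

\begin{document}

\title{A direct proof of semi-infinite Ringel duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, starting from the definitions, of the Ringel
duality of Brundan and Stroppel between lower finite and upper finite
$\eps$-stratified categories. The homological criterion for flags and
the classification of tilting objects are proved along the way. The
argument does not pass through Ringel duality for finite-dimensional
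algebras, and it involves no $\Ext^n$ with $n\geq 2$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Ringel duality \cite{R} turns a finite highest weight category into
another one with the opposite order, sending costandard objects to
standard objects and tilting objects to projectives. Brundan and
Stroppel \cite{BS} extended it to infinite posets, where it exchanges
two different kinds of category:
\[
\left\{\begin{array}{c}\text{lower finite}\\
\text{$\eps$-stratified categories}\end{array}\right\}
\longleftrightarrow
\left\{\begin{array}{c}\text{upper finite}\\
\text{$(-\eps)$-stratified categories}\end{array}\right\}.
\]
Rational representations of a reductive group give an example on the
left, and modules over the Temperley--Lieb category give one on the right.
The aim of this article is to give a simpler proof of this result in
its full generality.

The definitions are recalled in $\S$\ref{sdef}. Briefly, the
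irreducible objects $L(b)$ are indexed by a set $\B$, which maps with
finite fibers to a poset $\Lambda$. A sign function
$\eps:\Lambda\to\{\pm\}$ selects $\eps$-standard and
$\eps$-costandard objects, and there are corresponding indecomposable
$\eps$-tilting objects. \emph{We drop the sign from the notation},
writing $\Delta(b)$, $\nabla(b)$, $T(b)$ for the objects
$\Delta_\eps(b)$, $\nabla_\eps(b)$, $T_\eps(b)$ of \cite{BS}.
Projective covers and injective hulls are denoted by $P(b)$ and $I(b)$.
Primes refer to the dual category $\R'$ and the sign function $-\eps$.

\begin{theorem}[Lower finite to upper finite]\label{mainA}
Let $\R=\fdcomod C$ be a lower finite $\eps$-stratified category with
stratification $(\B,L,\rho,\Lambda,\leq)$ and tilting generator
$T=\bigoplus_{i\in I}T_i$. Put
\[
A:=\Big(\bigoplus_{i,j\in I}\Hom_C(T_i,T_j)\Big)^\op,\quad
F:=\bigoplus_{i\in I}\Hom_C(T_i,?):\comod C\to A\lmod.
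\]
\begin{enumerate}
\item The category $\R':=A\lfdmod$ is upper finite $(-\eps)$-stratified,
with stratification $(\B,L',\rho,\Lambda,\geq)$ and
\[
P'(b)\cong FT(b),\quad L'(b)\cong\hd P'(b),\quad
\Delta'(b)\cong F\nabla(b),\quad T'(b)\cong FI(b).
\]
\item The functor $F$ restricts to an equivalence
$\nabla^\asc(\R)\to\Delta^\asc(\R')$.
\item The module $T^\circledast\cong FC$ is a tilting generator for $\R'$, and
$\Coend_A(T^\circledast)\cong C$ as coalgebras.
\end{enumerate}
\end{theorem}

\begin{theorem}[Upper finite to lower finite]\label{mainB}
Let $\R=A\lfdmod$ be an upper finite $\eps$-stratified category with
stratification $(\B,L,\rho,\Lambda,\leq)$ and tilting generator $T$. Put
\[
C:=\Coend_A(T),\qquad G:=T^\circledast\otimes_A?:A\lmod\to\comod C.
\]
\begin{enumerate}
\item The category $\R':=\fdcomod C$ is lower finite $(-\eps)$-stratified,
with stratification $(\B,L',\rho,\Lambda,\geq)$ and
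\[
I'(b)\cong GT(b),\quad L'(b)\cong\soc I'(b),\quad
\nabla'(b)\cong G\Delta(b),\quad T'(b)\cong GP(b).
\]
\item The functor $G$ restricts to an equivalence
$\Delta^\asc(\R)\to\nabla^\asc(\R')$.
\item The comodule $T^\circledast=\bigoplus_iT_i'$, where
$T_i':=(e_iT)^*$, is a tilting generator for $\R'$, and
$A\cong\big(\bigoplus_{i,j}\Hom_C(T_i',T_j')\big)^\op$.
\end{enumerate}
\end{theorem}

Parts (1) and (2) are \cite[Th.~4.25, Th.~4.27]{BS}. Parts (3) are the
double centralizer properties \cite[Cor.~4.29, Cor.~4.30]{BS}; they say
that the two constructions are inverse to each other. We also show that
corresponding strata of $\R$ and $\R'$ are equivalent
(Corollary~\ref{strata}).

\vspace{2mm}

The proof in \cite{BS} is a reduction to the finite case. It first
establishes homological criteria for flags, the vanishing of higher
$\Ext$ groups, and truncation theorems for upper and lower sets, the
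last by means of derived functors and spectral sequences. It then
constructs tilting objects and proves Ringel duality for finite
categories. Finally, it shows that these constructions are compatible
with truncation and passes to the limit. We know of no other proof.
The description of the Ringel dual as the heart of a $t$-structure in
\cite[Th.~2.25]{FG} relies on \cite[Cor.~4.30]{BS}, while the more
conceptual treatments in \cite{BB} and \cite{AT} are for finite posets.

We work in the infinite setting from the start. The proof has three
ingredients.
\begin{itemize}
\item Suppose that $\Ext^1(V,\nabla(c))=0$ for all $c$. If a composite
$\Delta(b)\to V\to\nabla(b)$ is non-zero, then the first map is
injective and its cokernel has the same vanishing property
(Lemma~\ref{key}). This is a diagram chase. It yields the homological
criterion, the left-right symmetry of the axioms, and the uniqueness of
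$T(b)$.
\item Forming non-split extensions by the objects $\Delta(c)$ of one
stratum is a process which stops, whatever the sign of the stratum
(Lemma~\ref{stop}). Running through the strata once produces both the
tilting objects and the tilting approximations of all objects with a flag.
\item Given these approximations, one formal lemma and its dual
(Lemma~\ref{formal}) give the equivalences on finite flags in the two
theorems. The other assertions about the Ringel duality functors are
then proved once for both (Theorem~\ref{context}).
\end{itemize}
No result about stratified or quasi-hereditary algebras is quoted. The
general facts about modules and comodules that we use are listed in
$\S$\ref{sback}.

Several of the ideas are not new. The definitions, the two functors and
the filtrations indexed by finite upper or lower sets come from
\cite{BS}. The symmetry of the axioms for finite-dimensional algebras is
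due to Dlab \cite{Dl} and \'Agoston, Dlab and Luk\'acs \cite{ADL}. The
usual proof of the homological criterion, as in \cite[II.4.16]{J}, uses
$\Ext^2$. For reductive groups, Friedlander \cite{Fr} has an alternative
based on counting dimensions, and maps factoring as
$\Delta\to T\to\nabla$ are central to \cite{AST}; we have not seen
Lemma~\ref{key} used in this way. Making $\Ext^1$ vanish by successive
extensions is Ringel's method \cite{R}. It is related to the
approximations of \cite{AR}, and has infinite versions in \cite{S} and
\cite{ET}. Adachi and Tsukamoto \cite{AT} iterate extensions for mixed
signs in an abstract setting, under a finiteness hypothesis.
Lemmas~\ref{formal} and \ref{recog} are forms of the standardization
argument of Dlab and Ringel \cite{DR}; see also \cite[Appendix]{Do}.
The view of the two Ringel dual categories as being built from one exact
category is that of Bodzenta and Bondal \cite{BB}.

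\section{Stratified categories}\label{sdef}

Everything is linear over an algebraically closed field $\Bbbk$. A
\emph{direct limit} is a filtered colimit.

\subsection{Modules and comodules}\label{sback}
Let $A=\bigoplus_{i,j\in I}e_iAe_j$ be a locally unital algebra with all
$e_iAe_j$ finite-dimensional. We write $A\lmod$ for the category of left
modules $V=\bigoplus_ie_iV$, and $A\lfdmod$ for the Serre subcategory
defined by $\dim e_iV<\infty$ for all $i$. A category equivalent to some
$\R=A\lfdmod$ is called \emph{Schurian}. The functor
$V\mapsto V^\circledast:=\bigoplus_i(e_iV)^*$ identifies $\R^\op$ with
$A^\op\lfdmod$.

Each $Ae_i$ is a finite direct sum of projective covers $P(b)$ of
irreducible modules $L(b)$, $b\in\B$. A module $V$ lies in $\R$ exactly
when all of the multiplicities $[V:L(b)]=\dim\Hom_A(P(b),V)$ are finite.
Up to Morita equivalence we may take $A$ to be \emph{pointed}: $I=\B$,
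$P(b)=Ae_b$ and $\dim e_aL(b)=\delta_{a,b}$. Then $I(b)=(e_bA)^\circledast$
and $\Hom_A(V,I(b))=(e_bV)^*$. We need two further facts.
\begin{itemize}
\item[(M1)] For $W\in\R$, the class of $A$-modules $V$ with
$\Ext^1_A(V,W)=0$ is closed under direct limits. Indeed,
$\Ext^1_A(V,W)\cong\Tor_1^A(W^\circledast,V)^*$, and $\Tor$ commutes with
direct limits.
\item[(M2)] Every $V\in\R$ is a direct sum of indecomposable modules with
local endomorphism rings. This is a case of \cite[Th.~1.1]{BC}, which
asserts the same for any functor from a small category to
finite-dimensional vector spaces.
\end{itemize}

For a coalgebra $C$, let $\comod C$ be the category of right comodules
and $\fdcomod C$ the subcategory of finite-dimensional ones. The following
is standard \cite{Gr}. Every comodule is the union of its
finite-dimensional subcomodules, and $\Hom_C(V,?)$ commutes with direct
limits if $\dim V<\infty$. Composing with the counit gives
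$\Hom_C(V,C)\cong V^*$, so $C$ is an injective cogenerator. Direct sums of
injectives are injective. The indecomposable injectives are the injective
hulls $I(b)$ of the irreducibles, and $[V:L(b)]=\dim\Hom_C(V,I(b))$.
If a Serre subcategory of $\fdcomod C$ has finitely many irreducibles and
enough injectives, then it is \emph{finite}, that is, equivalent to the
finite-dimensional modules over a finite-dimensional algebra
\cite[$\S$1.8]{EGNO}.

For $T\in A\lfdmod$, the coend coalgebra (cf.\ \cite[$\S$1.10]{EGNO}) is
$\Coend_A(T):=T^\circledast\otimes_AT$. If $(u_t)$ and $(v_t)$ are dual
bases of $e_iT$ and $(e_iT)^*$, its comultiplication and counit are
\begin{equation}\label{coend}
v\otimes u\mapsto\sum_t(v_t\otimes u)\otimes(v\otimes u_t),\qquad
v\otimes u\mapsto v(u)
\end{equation}
for $u\in e_iT$ and $v\in(e_iT)^*$. Each $(e_iT)^*$ is a right comodule via
$v\mapsto\sum_tv_t\otimes(v\otimes u_t)$, and $A$ acts on $T^\circledast$
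by comodule maps. This defines the functor $G=T^\circledast\otimes_A?$ of
Theorem~\ref{mainB}, and $GT$ is the regular comodule. We have that
\begin{equation}\label{cohom}
(GV)^*\cong\Hom_A(V,T).
\end{equation}
In \cite{BS}, $G$ is also denoted by $\operatorname{Cohom}_\R(T,?)$.

\subsection{Standard and costandard objects}
A \emph{stratification} $(\B,L,\rho,\Lambda,\leq)$ of $\R$ consists of a
labelling $\{L(b)\mid b\in\B\}$ of the isomorphism classes of irreducibles,
a poset $(\Lambda,\leq)$, and a map $\rho:\B\to\Lambda$ with finite fibers
$\B_\la$. For $\Gamma\subseteq\Lambda$, put $\B_\Gamma:=\rho^{-1}(\Gamma)$,
and let $\R[\Gamma]$ be the Serre subcategory of objects whose composition
factors have labels in $\B_\Gamma$. The subcategories $\R_{\leq\la}$ and
$\R_{<\la}$ are special cases, and $\R_\la:=\R_{\leq\la}/\R_{<\la}$ is the
\emph{stratum} at $\la$. The stratification is \emph{upper finite} if $\R$
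is Schurian and every $[\la,\infty)$ is finite. It is \emph{lower finite}
if $\R=\fdcomod C$ and every $(-\infty,\la]$ is finite.

Consider an upper finite stratification of $\R=A\lfdmod$, with $A$ pointed.
Put $e_\la:=\sum_{b\in\B_\la}e_b$, and call $\la$ a \emph{weight} of $V$ if
$e_\la V\neq0$. Let $A_{\leq\la}$ be the quotient of $A$ by the ideal
generated by the $e_\mu$ with $\mu\not\leq\la$, and let
$A_\la:=e_\la A_{\leq\la}e_\la$. Then $\R_\la=A_\la\fdmod$. The quotient
functor $V\mapsto e_\la V$ has fully faithful left and right adjoints
\[
j_!^\la X=A_{\leq\la}e_\la\otimes_{A_\la}X,\qquad
j_*^\la Y=(Y^*\otimes_{A_\la}e_\la A_{\leq\la})^\circledast,
\]
with $e_\la j^\la_!X=X$ and $e_\la j^\la_*Y=Y$. For $b\in\B_\la$, let
$L_\la(b)$ be the corresponding irreducible $A_\la$-module, with projective
cover $P_\la(b)$ and injective hull $I_\la(b)$. Given
$\eps:\Lambda\to\{\pm\}$, we set
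\[
\big(X(b),Y(b)\big):=
\begin{cases}
\big(P_\la(b),L_\la(b)\big)&\text{if }\eps(\la)=+,\\
\big(L_\la(b),I_\la(b)\big)&\text{if }\eps(\la)=-,
\end{cases}
\]
and define $\Delta(b):=j_!^\la X(b)$ and $\nabla(b):=j^\la_*Y(b)$.
Both belong to $\R_{\leq\la}$. The first is a quotient of $P(b)$ and the
second a submodule of $I(b)$. So a non-zero map $\Delta(b)\to\nabla(c)$
forces $\rho(b)=\rho(c)$, in which case such maps correspond to maps
$X(b)\to Y(c)$. Hence
\begin{equation}\label{orth}
\dim\Hom_A(\Delta(b),\nabla(c))=\delta_{b,c}.
\end{equation}
The duality $\circledast$ interchanges $\Delta$ and $\nabla$ and replaces
$\eps$ by $-\eps$. This is what we mean by the \emph{dual} of a statement.

\subsection{Flags and the axioms}
A \emph{$\Delta$-flag} is a finite filtration with sections of the form
$\Delta(b)$, and $\Delta(\R)$ is the category of objects having one.
Similarly, we define $\nabla$-flags and $\nabla(\R)$.

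\begin{definition}
A category with an upper finite stratification is \emph{upper finite
$\eps$-stratified} if it satisfies one of the following conditions.
\begin{itemize}
\item[($P\Delta$)] For each $b$, some projective object has a $\Delta$-flag
whose top section is $\Delta(b)$ and whose sections $\Delta(c)$ all have
$\rho(c)\geq\rho(b)$.
\item[($I\nabla$)] For each $b$, some injective object has a $\nabla$-flag
whose bottom section is $\nabla(b)$ and whose sections $\nabla(c)$ all have
$\rho(c)\geq\rho(b)$.
\end{itemize}
When $\Lambda$ is finite, it is \emph{finite $\eps$-stratified}. A category
$\R$ with a lower finite stratification is \emph{lower finite
$\eps$-stratified} if $\R[\Gamma]$ is finite $\eps$-stratified for every
finite lower set $\Gamma$. Its objects $\Delta(b)$ and $\nabla(b)$ are those
of $\R_{\leq\rho(b)}$.
\end{definition}

The projective in ($P\Delta$) has $P(b)$ as a summand, and the injective in
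($I\nabla$) has $I(b)$ as a summand. We do not assume that the two
conditions are equivalent; this is part of Theorem~\ref{crit}.

\begin{definition}
Let $\R$ be upper finite $\eps$-stratified. Then $\Delta^\asc(\R)$ consists
of the $V\in\R$ which are the union of a directed system of submodules
$(V_\omega)$, starting from $0$, such that $V_\upsilon/V_\omega\in\Delta(\R)$
whenever $\omega<\upsilon$. Dually, $\nabla^\dsc(\R)$ consists of the
$V\in\R$ with $V^\circledast\in\Delta^\asc(\R^\op)$. The \emph{tilting
objects} are the objects of $\Delta^\asc(\R)\cap\nabla^\dsc(\R)$.

Let $\R=\fdcomod C$ be lower finite $\eps$-stratified. Then
$\nabla^\asc(\R)$ consists of the comodules which are the union of a
directed system of subcomodules $(V_\omega)$ with $\nabla$-flags, such that
for each $b$ the number of sections $\nabla(b)$ in these flags is bounded.
The \emph{tilting objects} are the objects of $\Delta(\R)\cap\nabla(\R)$.
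\end{definition}

The indecomposable tilting objects $T(b)$ are constructed in
Theorem~\ref{tilt}. A \emph{tilting generator} is an object $T$ having every
$T(b)$ as a summand. In the upper finite case $T$ is required to be tilting,
and in the lower finite case it is required to be a direct sum
$\bigoplus_{i\in I}T_i$ of tilting objects.

\section{Flags and tilting objects}

In $\S\S$\ref{sadj}--\ref{stilt}, $\R=A\lfdmod$ is an upper finite
$\eps$-stratified category and $A$ is pointed.

\subsection{Adjunction at a maximal weight}\label{sadj}
The adjunctions defining $j^\la_!$ and $j^\la_*$ are valid beyond
$\R_{\leq\la}$.

\begin{lemma}\label{adj}
Let $V$ be an $A$-module with no weight $>\la$, and let $X,Y\in\R_\la$. Then
$e_\la V$ is an $A_\la$-module, and multiplication by $e_\la$ gives
isomorphisms
\[
\Hom_A(j_!^\la X,V)\cong\Hom_{A_\la}(X,e_\la V),\quad
\Hom_A(V,j_*^\la Y)\cong\Hom_{A_\la}(e_\la V,Y).
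\]
If $\Ext^1_{A_\la}(X,e_\la V)=0$ then $\Ext^1_A(j_!^\la X,V)=0$, and if
$\Ext^1_{A_\la}(e_\la V,Y)=0$ then $\Ext^1_A(V,j_*^\la Y)=0$.
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{factor}
e_aAe_b\subseteq\sum_{\mu\geq\rho(a),\ \mu\geq\rho(b)}Ae_\mu A.
\end{equation}
This is unchanged on replacing $A$ by $A^\op$, so we may assume
($P\Delta$). Let $P$ be the projective which it provides for $b$, with
sections $\Delta(c_r)$, and lift their generators to vectors
$v_r\in e_{c_r}P$. Then $e_aP$ is the sum of the $e_aAv_r$ over those $r$
with $\rho(c_r)\geq\rho(a)$. Projecting onto the summand $Ae_b$ gives
(\ref{factor}).

Let $J$ be the ideal generated by the $e_\mu$ with $\mu>\la$. By
(\ref{factor}), it contains $e_\nu Ae_\la$ and $e_\la Ae_\nu$ whenever
$\nu\not\leq\la$. So $(A/J)e_\la=A_{\leq\la}e_\la$ and
$e_\la(A/J)=e_\la A_{\leq\la}$. As $JV=0$, the isomorphisms are the usual
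adjunctions for the idempotent $e_\la$ of $A/J$.

The middle term $E$ of an extension $0\to V\to E\to j_!^\la X\to0$ has no
weight $>\la$ either. So a splitting of $e_\la E\to X$ gives a splitting of
$E\to j_!^\la X$ by adjunction. The argument for $j^\la_*Y$ is the same.
\end{proof}

\begin{corollary}\label{ext}
We have that $\Ext^1_A(j_!^\la X,j_*^\mu Y)=0$ unless $\la=\mu$ and
$\Ext^1_{A_\la}(X,Y)\neq0$. In particular,
$\Ext^1_A(\Delta(b),\nabla(c))=0$ for all $b,c\in\B$.
\end{corollary}

\begin{proof}
If $\la\not<\mu$, apply the lemma at $\la$ to $V=j^\mu_*Y$. If $\la<\mu$,
apply it at $\mu$ to $V=j^\la_!X$. For the last statement, note that when
$\rho(b)=\rho(c)$, either $X(b)$ is projective or $Y(c)$ is injective.
\end{proof}

\subsection{The homological criterion}
Call a module $V$ \emph{$\Delta$-good} if $\Ext^1_A(V,\nabla(c))=0$ for all
$c$, and \emph{$\nabla$-good} if $\Ext^1_A(\Delta(c),V)=0$ for all $c$.
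By a \emph{$b$-pair} for $V$ we mean maps
\[
\Delta(b)\stackrel{f}{\longrightarrow}V\stackrel{g}{\longrightarrow}\nabla(b)
\qquad\text{with}\qquad gf\neq0.
\]

\begin{lemma}\label{pair}
If $\la$ is a maximal weight of $V\in\R$, then $V$ has a $b$-pair for some
$b\in\B_\la$.
\end{lemma}

\begin{proof}
By Lemma~\ref{adj}, we need maps $X(b)\to e_\la V\to Y(b)$ with non-zero
composite. If $\eps(\la)=+$, take an irreducible quotient
$e_\la V\twoheadrightarrow L_\la(b)$ and lift the projective cover of
$L_\la(b)$. If $\eps(\la)=-$, take an irreducible submodule
$L_\la(b)\hookrightarrow e_\la V$ and extend its embedding in $I_\la(b)$.
\end{proof}

\begin{lemma}\label{key}
Assume $(I\nabla)$. If $V\in\R$ is $\Delta$-good and $(f,g)$ is a $b$-pair
for $V$, then $f$ is injective and $\coker f$ is $\Delta$-good.
\end{lemma}

\begin{proof}
Consider the restriction map $f^*:\Hom_A(V,N)\to\Hom_A(\Delta(b),N)$. It is
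onto for every $N=\nabla(c)$ by (\ref{orth}). We claim that it is onto for
every $N\in\nabla(\R)$. Take $0\to N'\to N\to N''\to0$ with $N'$ and $N''$
having shorter flags, and let $\phi:\Delta(b)\to N$. By induction, the
induced map to $N''$ extends to $V$. Since $\Ext^1_A(V,N')=0$, this
extension lifts to some $\psi:V\to N$. Now $\phi-\psi f$ takes values in
$N'$, so it extends to $V$ by induction. This proves the claim.

By ($I\nabla$), $f^*$ is therefore onto for each $N=I(a)$. This says that
$f$ is injective on each $e_a\Delta(b)$. Finally, the exact sequence
\[
\Hom_A(V,\nabla(c))\twoheadrightarrow\Hom_A(\Delta(b),\nabla(c))\to
\Ext^1_A(\coker f,\nabla(c))\to0
\]
shows that $\coker f$ is $\Delta$-good.
\end{proof}

For $\Gamma\subseteq\Lambda$, let $V^\Gamma:=\sum_{\la\in\Gamma}Ae_\la V$.
This is the sum of the images of all maps $P(b)\to V$ with $b\in\B_\Gamma$.

\begin{theorem}[Homological criterion]\label{crit}
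Both $(P\Delta)$ and $(I\nabla)$ hold, and the projectives and injectives in
them can be taken to be $P(b)$ and $I(b)$. For $V\in\R$, the following are
equivalent:
\begin{itemize}
\item[(i)] $V\in\Delta^\asc(\R)$;
\item[(ii)] $V$ is a direct limit of modules with $\Delta$-flags;
\item[(iii)] $V$ is $\Delta$-good;
\item[(iv)] for every finite upper set $\Gamma$, the module $V^\Gamma$ has a
$\Delta$-flag with labels in $\B_\Gamma$, and $V/V^\Gamma$ is $\Delta$-good.
\end{itemize}
Dually, $\nabla^\dsc(\R)$ consists of the $\nabla$-good objects of $\R$.
\end{theorem}

\begin{proof}
Suppose first that ($I\nabla$) holds. Clearly (i)$\Rightarrow$(ii), and
(ii)$\Rightarrow$(iii) follows from Corollary~\ref{ext} and (M1).

\vspace{1.5mm}\noindent
(iii)$\Rightarrow$(iv): We use induction on
$\sum_{\la\in\Gamma}\dim e_\la V$. If this is zero then $V^\Gamma=0$.
Otherwise $\Gamma$ contains a maximal weight of $V$. Lemmas~\ref{pair} and
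\ref{key} give a submodule $\Delta(b)\subseteq V$ with $b\in\B_\Gamma$ such
that $V/\Delta(b)$ is $\Delta$-good. It lies in $V^\Gamma$, and
$V^\Gamma/\Delta(b)=(V/\Delta(b))^\Gamma$. Now apply induction to
$V/\Delta(b)$.

\vspace{1.5mm}\noindent
(iv)$\Rightarrow$(i): The $V^\Gamma$ form a directed system with union $V$.
For $\Gamma\subseteq\Gamma'$, the quotient
$V^{\Gamma'}/V^\Gamma=(V/V^\Gamma)^{\Gamma'}$ has a $\Delta$-flag by the
previous implication.

\vspace{1.5mm}
The module $P(b)$ is $\Delta$-good and equals $P(b)^\Gamma$ for
$\Gamma=[\rho(b),\infty)$. So it has a $\Delta$-flag with labels in
$\B_\Gamma$, whose top section is $\Delta(b)$ as $\hd P(b)=L(b)$. Thus
($I\nabla$) implies ($P\Delta$) with the projectives $P(b)$. Dually,
($P\Delta$) implies ($I\nabla$) with the injectives $I(b)$. Hence both
conditions always hold, and all of the above applies to both $\R$ and
$\R^\op$.
\end{proof}

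It follows that $\Delta^\asc(\R)$ and $\nabla^\dsc(\R)$ are closed under
extensions and summands. If $\Lambda$ is finite, they are equal to
$\Delta(\R)$ and $\nabla(\R)$. Using (M1), we also get that
\begin{equation}\label{van}
\Ext^1_A(V,W)=0\qquad\text{for }V\in\Delta^\asc(\R),\ W\in\nabla^\dsc(\R).
\end{equation}

\subsection{Approximations and tilting objects}\label{stilt}

\begin{lemma}\label{stop}
Fix $\mu\in\Lambda$. There is no infinite chain
$V_0\subset V_1\subset\cdots$ in $\R$ in which every
$0\to V_n\to V_{n+1}\to V_{n+1}/V_n\to0$ is non-split with
$V_{n+1}/V_n\cong\Delta(c_n)$ for some $c_n\in\B_\mu$.
\end{lemma}

\begin{proof}
Suppose there is such a chain, and let $D:=A_{\leq\mu}e_\mu=j^\mu_!A_\mu$.
By the proof of Lemma~\ref{adj}, $D$ is the quotient of $Ae_\mu$ by the
submodule generated by the finite-dimensional space
$\sum_{\nu>\mu}e_\nu Ae_\mu$. So $\Ext^1_A(D,V_n)$ is finite-dimensional, as
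is the $A_\mu$-module $Z_n:=\Hom_A(D,V_n)$. Lemma~\ref{adj} gives
$\Ext^1_A(D,\Delta(c_n))=0$, so there are exact sequences
\[
0\to Z_n\to Z_{n+1}\to\Hom_A(D,\Delta(c_n))\to
\Ext^1_A(D,V_n)\to\Ext^1_A(D,V_{n+1})\to0.
\]
The dimension of $\Ext^1_A(D,V_n)$ is eventually constant. Hence
$Z_{n+1}\to\Hom_A(D,\Delta(c_n))$ is onto for $n\gg0$.

If $\eps(\mu)=+$ then $\Delta(c_n)$ is a summand of $D$, so the $n$th
extension splits for $n\gg 0$. This is a contradiction.

If $\eps(\mu)=-$ and $c\in\B_\mu$, then any non-zero map
$\Delta(c)\to\Delta(c_n)$ is an isomorphism, since $j_!^\mu$ is fully
faithful and $X(c)$, $X(c_n)$ are irreducible. As the extensions do not
split, every map $\Delta(c)\to V_{n+1}$ takes values in $V_n$. So
$\Hom_{A_\mu}(L_\mu(c),Z_n)\cong\Hom_A(\Delta(c),V_n)$ is independent of
$n$. All $Z_n$ therefore have the same socle, and embed in its
finite-dimensional injective hull. But $Z_{n+1}/Z_n\cong X(c_n)\neq0$ for
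$n\gg0$, which is again a contradiction.
\end{proof}

\begin{theorem}[Approximations]\label{approx}
Every $V\in\R$ fits into an exact sequence
\[
0\to V\to W\to Q\to0\qquad\text{with }W\in\nabla^\dsc(\R),\ Q\in\Delta^\asc(\R).
\]
If $V\in\R_{\leq\la}$ and $\eps(\la)=+$, we can arrange that $Q\in\R_{<\la}$.
\end{theorem}

\begin{proof}
Choose a well-ordering $\prec$ of $\Lambda$ in which $\mu\prec\nu$ whenever
$\mu>\nu$. For example, sort the elements $\mu$ by the size of
$[\mu,\infty)$ and well-order those of each size. We define an increasing
chain $(V_\mu)$ by recursion. At stage $\mu$, start from the union of $V$ and
the earlier $V_\nu$, and form non-split extensions with quotients
$\Delta(c)$, $c\in\B_\mu$, for as long as possible. By Lemma~\ref{stop}, after
finitely many steps we reach a module $V_\mu$ with
\[
\Ext^1_A(\Delta(c),V_\mu)=0\qquad\text{for all }c\in\B_\mu.
\]
A given weight space $e_\kappa V$ is enlarged only at the finitely many
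stages $\mu\geq\kappa$. So all of the unions formed here belong to $\R$,
including the final union $W$.

By transfinite induction and (M1), $Q:=W/V$ is $\Delta$-good. No stage
after $\mu$ is $\geq\mu$, so $W/V_\mu$ has no weight $\geq\mu$. For
$c\in\B_\mu$, Lemma~\ref{adj} gives $\Ext^1_A(\Delta(c),W/V_\mu)=0$, hence
$\Ext^1_A(\Delta(c),W)=0$. Thus $W$ is $\nabla$-good, and
Theorem~\ref{crit} applies.

Finally let $\eps(\la)=+$. For $V'\in\R_{\leq\la}$ and $\rho(c)\not<\la$,
Lemma~\ref{adj} gives $\Ext^1_A(\Delta(c),V')=0$, because either
$e_{\rho(c)}V'=0$ or $X(c)$ is projective. So if $V\in\R_{\leq\la}$, then by
induction nothing is added at the stages $\mu\not<\la$.
\end{proof}

If $V\in\Delta^\asc(\R)$, then the module $W$ just constructed is tilting.
Dually, every $V\in\nabla^\dsc(\R)$ is the quotient of a tilting object by a
submodule in $\nabla^\dsc(\R)$.

\begin{theorem}[Tilting objects]\label{tilt}
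For each $b\in\B_\la$ there is an indecomposable tilting object $T(b)$ with
the following properties:
\begin{itemize}
\item[(i)] $T(b)\in\R_{\leq\la}$, and $e_\la T(b)$ is isomorphic to $P_\la(b)$ if
$\eps(\la)=+$ and to $I_\la(b)$ if $\eps(\la)=-$;
\item[(ii)] there is an exact sequence $0\to\Delta(b)\to T(b)\to Q(b)\to0$
with $Q(b)\in\Delta^\asc(\R)$, and $Q(b)\in\R_{<\la}$ if $\eps(\la)=+$;
\item[(iii)] there is an exact sequence $0\to K(b)\to T(b)\to\nabla(b)\to0$
with $K(b)\in\nabla^\dsc(\R)$, and $K(b)\in\R_{<\la}$ if $\eps(\la)=-$.
\end{itemize}
The $T(b)$ are pairwise non-isomorphic, and every tilting object is a direct
sum of copies of them. In particular, {\rm(i)} characterizes $T(b)$ among
indecomposable tilting objects.
\end{theorem}

\begin{proof}
For (i), we may assume by duality that $\eps(\la)=+$. Applied to
$\Delta(b)$, Theorem~\ref{approx} gives a tilting object $W\in\R_{\leq\la}$
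with $e_\la W=P_\la(b)$. Since $P_\la(b)$ is indecomposable, exactly one
summand in a decomposition (M2) of $W$ has weight $\la$. We take it to be
$T(b)$.

For either sign, (i) provides maps $X(b)\to e_\la T(b)\to Y(b)$ with
non-zero composite, that is, a $b$-pair $(f,g)$ for $T(b)$. Lemma~\ref{key}
and its dual give the exact sequences in (ii) and (iii). The assertions
about $\R_{<\la}$ follow by comparing the dimensions of the $\la$-weight
spaces. Also (i) shows that $T(b)$ determines $b$.

Now let $U$ be any indecomposable tilting object. It has a maximal weight,
so Lemmas~\ref{pair} and \ref{key} give an embedding $f':\Delta(b)\to U$
with cokernel in $\Delta^\asc(\R)$, for some $b$. By (\ref{van}), there are
maps $\alpha:U\to T(b)$ and $\beta:T(b)\to U$ with $\alpha f'=f$ and
$\beta f=f'$. Neither $1-\beta\alpha$ nor $1-\alpha\beta$ is injective. The
endomorphism rings are local, so $\beta\alpha$ and $\alpha\beta$ are
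invertible, and $U\cong T(b)$. The theorem follows by (M2).
\end{proof}

\subsection{The lower finite case}\label{slower}
Let $\R=\fdcomod C$ be lower finite $\eps$-stratified. Any finite collection
of objects of $\R$, together with all extensions between them, lies in
$\R[\Gamma]$ for some finite lower set $\Gamma$. The results above apply to
these finite categories, so we obtain the following.
\begin{itemize}
\item[(L1)] An object $V\in\R$ lies in $\Delta(\R)$ if and only if
$\Ext^1_\R(V,\nabla(c))=0$ for all $c$. Dually for $\nabla(\R)$.
\item[(L2)] Every $V\in\nabla(\R)$ fits into an exact sequence
$0\to V'\to W\to V\to0$ with $W$ tilting and $V'\in\nabla(\R)$.
\item[(L3)] Theorem~\ref{tilt} holds in $\R$, with finite flags. Here $T(b)$
is constructed in $\R_{\leq\rho(b)}$; by its characterization, it is the
same in all larger $\R[\Gamma]$.
\end{itemize}

\begin{lemma}\label{inj}
Every summand $J$ of the regular comodule $C$ belongs to $\nabla^\asc(\R)$.
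\end{lemma}

\begin{proof}
For a finite lower set $\Gamma$, let $J_\Gamma$ be the sum of the
subcomodules of $J$ which lie in $\R[\Gamma]$. We have that
$\dim\Hom_C(V,J)\leq\dim V$ for all $V$. So $\soc J_\Gamma$ is
finite-dimensional, and all of these subcomodules embed in its injective
hull in $\R[\Gamma]$. Hence $J_\Gamma\in\R[\Gamma]$. It is injective there,
so it has a $\nabla$-flag. By (\ref{orth}) and Corollary~\ref{ext}, the
number of sections $\nabla(c)$ is
$\dim\Hom_C(\Delta(c),J_\Gamma)\leq\dim\Delta(c)$. Finally,
$J=\bigcup_\Gamma J_\Gamma$.
\end{proof}

\section{Semi-infinite Ringel duality}

\subsection{Two recognition lemmas}
We say that a functor is \emph{exact on} a subcategory if it preserves short
exact sequences whose three terms lie in that subcategory.

\begin{lemma}\label{formal}
Let $F:\mathcal C\to\mathcal D$ be a functor between Abelian categories with
left adjoint $H$. Let $\Xcat\subseteq\mathcal C$ be a full subcategory,
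closed under extensions, on which $F$ is exact. Assume that each $V\in\Xcat$
fits into an exact sequence
\begin{equation}\label{pres}
0\to V'\to W\to V\to0
\end{equation}
in $\Xcat$ such that $FW$ is projective and the counit $HFW\to W$ is
invertible. Then $F$ is fully faithful on $\Xcat$. Moreover, for any family
of objects $N_s\in\Xcat$, the functors $F$ and $H$ give inverse exact
equivalences between the objects of $\mathcal C$ finitely filtered by the
$N_s$ and the objects of $\mathcal D$ finitely filtered by the $FN_s$.
\end{lemma}

\begin{proof}
Splicing two sequences (\ref{pres}) gives $W_1\to W_0\to V\to0$, which stays
exact under $F$ and then under $H$. By the Five Lemma, the counit is
invertible at $V$. So $F$ is fully faithful on $\Xcat$.

It remains to show that every extension $0\to FU\to E\to FV\to0$ with
$U,V\in\Xcat$ is isomorphic to the image of an extension of $V$ by $U$. As
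$FW$ is projective, the given extension is the pushout of the image of
(\ref{pres}) along some map $FV'\to FU$. This map is $Fh$ for some
$h:V'\to U$. The pushout of (\ref{pres}) along $h$ lies in $\Xcat$, so its
image under $F$ is exact. That image is then the pushout along $Fh$, as
required.
\end{proof}

Passing to opposite categories gives a dual lemma. In it, $\Xcat$ is a
subcategory of $\mathcal D$ on which $H$ is exact, and each $V\in\Xcat$ fits
into $0\to V\to W\to V'\to0$ with $HW$ injective and $W\to FHW$ invertible.

\begin{lemma}\label{recog}
Let $\R$ be a Schurian category with an upper finite stratification and a
sign function $\eps$. Suppose that for all $\la\in\Lambda$ and $b\in\B_\la$
there is an exact sequence $0\to K\to P(b)\to V(b)\to0$ such that:
\begin{itemize}
\item[(i)] $0\neq V(b)\in\R_{\leq\la}$, and $K$ has a finite filtration with
sections $V(c)$ for $\rho(c)\geq\la$;
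\item[(ii)] if $\eps(\la)=+$, then all of these sections have $\rho(c)>\la$;
\item[(iii)] if $\eps(\la)=-$, then $\sum_{a\in\B_\la}[V(b):L(a)]=1$.
\end{itemize}
Then $V(b)\cong\Delta(b)$ for all $b$. Hence $\R$ is $\eps$-stratified.
\end{lemma}

\begin{proof}
Work with a pointed algebra. By definition $\Delta(b)=P(b)/K'$, where $K'$ is
generated by the $e_\mu P(b)$ for $\mu\not\leq\la$, together with
$e_\la\rad P(b)$ if $\eps(\la)=-$. Conditions (i) and (iii) give
$K'\subseteq K$. Conversely, each $V(c)$ is generated by a vector of weight
$\rho(c)$. So $K$ is generated by vectors in $\rad P(b)$ of weights $\geq\la$,
and these weights are $>\la$ if $\eps(\la)=+$. Such vectors lie in $K'$.
\end{proof}

\subsection{Ringel contexts}
Both main theorems concern the same kind of adjunction. Let $A$ be as in
$\S$\ref{sback} and let $C$ be a coalgebra. Let $M=\bigoplus_{i\in I}M_i$ be a
right $A$-module such that the $M_i=Me_i$ are finite-dimensional
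$C$-comodules and $A$ acts by comodule maps. Then
\[
H:=M\otimes_A?:A\lmod\to\comod C
\quad\text{is left adjoint to}\quad
F:=\bigoplus_{i\in I}\Hom_C(M_i,?).
\]
Both functors commute with direct limits, and $H(Ae_i)=M_i$.

\begin{definition}
We call $(A,C,M)$ a \emph{Ringel context} if the following hold.
\begin{itemize}
\item[(RC1)] The category $\Ucat:=A\lfdmod$ is upper finite stratified and
$\Lcat:=\fdcomod C$ is lower finite stratified, for the same
$\rho:\B\to\Lambda$ but with opposite orders and opposite sign functions.
\item[(RC2)] The adjunction restricts to inverse exact equivalences between
$\Delta(\Ucat)$ and $\nabla(\Lcat)$, with $H\Delta(b)\cong\nabla(b)$ for all $b$.
\end{itemize}
In this situation $\Delta(b)$ and $P(b)$ denote $A$-modules, while
$\nabla(b)$ and $I(b)$ denote $C$-comodules.
\end{definition}

\begin{theorem}[Duality in a Ringel context]\label{context}
Let $(A,C,M)$ be a Ringel context.
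\begin{enumerate}
\item $H$ and $F$ give inverse equivalences between $\Delta^\asc(\Ucat)$ and
$\nabla^\asc(\Lcat)$.
\item $HP(b)\cong T_\Lcat(b)$ and $FI(b)\cong T_\Ucat(b)$.
\item $M$ is a tilting generator for $\Lcat$, and
$A\cong\big(\bigoplus_{i,j}\Hom_C(M_i,M_j)\big)^\op$.
\item $FC\cong M^\circledast$ is a tilting generator for $\Ucat$, and
$\Coend_A(M^\circledast)\cong C$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) The unit and counit are invertible on direct limits of objects of
$\Delta(\Ucat)$ and $\nabla(\Lcat)$, respectively. So we only need to check
that the functors take values in the right categories.

Let $V=\bigcup V_\omega\in\Delta^\asc(\Ucat)$. The maps
$HV_\omega\to HV_\upsilon$ are injective by exactness, so $HV$ is the union of
the $HV_\omega$. Each of these has a $\nabla$-flag with at most $[V:L(b)]$
sections $\nabla(b)$. Thus $HV\in\nabla^\asc(\Lcat)$.

Let $N=\bigcup N_\omega\in\nabla^\asc(\Lcat)$, with at most $m_b$ sections
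$\nabla(b)$ in each flag. Then $FN$ is the union of the modules
$FN_\omega\in\Delta(\Ucat)$, and
\[
[FN:L(a)]\leq\sum_{b\in\B}m_b\,[\Delta(b):L(a)].
\]
The sum is finite by upper finiteness. So $FN\in\Ucat$, and
$FN\in\Delta^\asc(\Ucat)$ by Theorem~\ref{crit}.

\vspace{1.5mm}\noindent
(2) Any extension of $HP(b)$ by $\nabla(c)$ lies in $\nabla(\Lcat)$. It splits
because its image under $F$ does. So $HP(b)$ is tilting by (L1). It is
indecomposable, hence isomorphic to some $T_\Lcat(c)$. Applying $F$ to the
sequence in Theorem~\ref{tilt}(iii) gives a surjection $P(b)\to\Delta(c)$, so
$c=b$.

Let $J$ be a summand of $C$. Then $FJ\in\Delta^\asc(\Ucat)$ by Lemma~\ref{inj}
and (1). For each $c$, Theorem~\ref{crit} gives an exact sequence
$0\to K\to P(c)\to\Delta(c)\to0$ in $\Delta(\Ucat)$. The functor
$\Hom_A(?,FJ)\cong\Hom_C(H?,J)$ keeps it exact, so
$\Ext^1_A(\Delta(c),FJ)=0$. Thus $FJ$ is tilting. For $J=I(b)$ it is
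indecomposable by (1), hence isomorphic to some $T_\Ucat(c)$. By
Theorem~\ref{tilt}(ii), this is a directed union of submodules
$V_\omega\supseteq\Delta(c)$ with $V_\omega/\Delta(c)\in\Delta(\Ucat)$. Applying
$H$ gives an embedding of $\nabla(c)$ in $HFI(b)\cong I(b)$, so $c=b$.

\vspace{1.5mm}\noindent
(3) Each $Ae_i$ is a finite direct sum of modules $P(b)$, and every $P(b)$
occurs for some $i$. So $M=\bigoplus_iH(Ae_i)$ is a tilting generator by (2).
Also $H$ identifies $e_iAe_j=\Hom_A(Ae_i,Ae_j)$ with $\Hom_C(M_i,M_j)$.

\vspace{1.5mm}\noindent
(4) We have seen that $FC$ is tilting, and every $FI(b)$ is a summand of it.
The isomorphisms $\Hom_C(M_i,C)\cong M_i^*$ identify it with $M^\circledast$.
By (1) and Lemma~\ref{inj}, the counit
$\Coend_A(M^\circledast)=M\otimes_AM^\circledast\to C$ is bijective. It sends
$v\otimes u\in M_i\otimes M_i^*$ to the corresponding matrix coefficient of
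$M_i$. Matrix coefficients obey the formulae (\ref{coend}), so it is a
coalgebra isomorphism.
\end{proof}

\begin{corollary}\label{strata}
In a Ringel context there are equivalences $\Lcat_\la\simeq\Ucat_\la$ which
preserve the labels of the irreducible objects.
\end{corollary}

\begin{proof}
Suppose that $\la$ has sign $-$ for $\Ucat$. For $X\in\Ucat_\la$, the module
$j^\la_!X$ is $\Delta$-good by Corollary~\ref{ext}. It is generated in weight
$\la$ and has no higher weights, so by Theorem~\ref{crit}(iv) it has a
$\Delta$-flag with labels in $\B_\la$. Conversely, for any $V$ with such a
flag, $j^\la_!e_\la V\to V$ is invertible by induction and the Five Lemma. So
$j^\la_!$ identifies $\Ucat_\la$ with the category of these modules. Dually,
$j^\la_*$ identifies $\Lcat_\la$ with the comodules having a $\nabla$-flag with
labels in $\B_\la$. Now use (RC2).

Suppose that $\la$ has sign $+$ for $\Ucat$. Since $j_!^\la$ and $j^\la_*$ are
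fully faithful, (RC2) identifies the endomorphism algebra of
$\bigoplus_bP_\la(b)$ in $\Ucat_\la$ with that of $\bigoplus_bI_\la(b)$ in
$\Lcat_\la$, preserving the idempotents indexed by $\B_\la$. Their opposites
are the basic algebras of the two strata.
\end{proof}

\subsection{Proofs of the main theorems}
By Theorem~\ref{context}, it remains to show that each of the two
constructions produces a Ringel context, with the stated labelling of
irreducibles.

\begin{proof}[Proof of Theorem~\ref{mainA}]
Take $M:=T$, so that $F$ is the functor in the theorem.

\vspace{1.5mm}\noindent
Step 1: \emph{Lemma~\ref{formal} applies to $\Xcat=\nabla(\R)$.}
The functor $F$ is exact on $\nabla(\R)$ by (L1). The module $FT_i=Ae_i$ is
projective and the counit at $T_i$ is invertible. By (L3), every tilting
object is a summand of a finite direct sum of objects $T_i$, so it has these
two properties as well. The sequences (\ref{pres}) are provided by (L2).

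\vspace{1.5mm}\noindent
Step 2: \emph{The irreducible modules.}
As $F$ is fully faithful on $\nabla(\R)$, the $P'(b):=FT(b)$ are pairwise
non-isomorphic indecomposable projectives. Each $Ae_i=FT_i$ is a finite
direct sum of them. So their heads $L'(b)$ form a full set of irreducibles,
and $(\B,L',\rho,\Lambda,\geq)$ is an upper finite stratification of $\R'$.

\vspace{1.5mm}\noindent
Step 3: \emph{The standard modules.}
Let $b\in\B_\la$ and $V(b):=F\nabla(b)\neq0$. Theorem~\ref{tilt}(iii) gives an
exact sequence $0\to FK(b)\to P'(b)\to V(b)\to0$. Here $FK(b)$ is filtered by
modules $V(c)$ with $\rho(c)\leq\la$, and with $\rho(c)<\la$ if $\eps(\la)=-$.
Moreover,
\[
[V(b):L'(a)]=\dim\Hom_A(P'(a),V(b))=\dim\Hom_C(T(a),\nabla(b)).
\]
This vanishes unless $\rho(a)\geq\la$. If $\rho(a)=\la$ and $\eps(\la)=+$, it
equals $\dim\Hom(P_\la(a),L_\la(b))=\delta_{a,b}$. These are the hypotheses of
Lemma~\ref{recog} for the order $\geq$ and the sign function $-\eps$. Hence
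$\R'$ is $(-\eps)$-stratified with $\Delta'(b)\cong F\nabla(b)$. This is (RC1),
and (RC2) follows from Step 1.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainB}]
Take $M:=T^\circledast$, so that $H=G$.

\vspace{1.5mm}\noindent
Step 1: \emph{The dual of Lemma~\ref{formal} applies to
$\Xcat=\Delta^\asc(\R)$.}
The functor $G$ is exact on $\Delta^\asc(\R)$ by (\ref{cohom}) and (\ref{van}).
The comodule $GT=C$ is injective. The unit $T\to FC$ is invertible, because
its composite with $FC\cong M^\circledast=T$ is the identity by (\ref{coend}).
These two properties pass to summands and to direct sums, so by
Theorem~\ref{tilt} they hold for every tilting object. The required sequences
are provided by Theorem~\ref{approx}.

\vspace{1.5mm}\noindent
Step 2: \emph{The irreducible comodules.}
As $G$ is fully faithful on $\Delta^\asc(\R)$, the $I'(b):=GT(b)$ are pairwise
non-isomorphic indecomposable injectives. The comodule $C=GT$ is a direct sum
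of copies of them. So their socles $L'(b)$ form a full set of irreducibles,
and $(\B,L',\rho,\Lambda,\geq)$ is a lower finite stratification of $\R'$.

\vspace{1.5mm}\noindent
Step 3: \emph{The costandard comodules.}
Let $b\in\B_\la$ and $N(b):=G\Delta(b)$. This is a non-zero subcomodule of
$I'(b)$. It is finite-dimensional, being a quotient of some $G(Ae_i)=M_i$.
We have that
\[
[N(b):L'(a)]=\dim\Hom_C(N(b),I'(a))=\dim\Hom_A(\Delta(b),T(a)).
\]
This vanishes unless $\rho(a)\geq\la$. If $\rho(a)=\la$ and $\eps(\la)=-$, it
equals $\dim\Hom(L_\la(b),I_\la(a))=\delta_{a,b}$.

Let $\Gamma$ be a finite upper set of $(\Lambda,\leq)$ containing $\la$, and put
$J(b):=G(T(b)^\Gamma)$. By Theorems~\ref{tilt}(ii) and \ref{crit}(iv), there is
an exact sequence
\begin{equation}\label{last}
0\to N(b)\to J(b)\to G(Q(b)^\Gamma)\to0.
\end{equation}
Its last term is finitely filtered by comodules $N(c)$ with $c\in\B_\Gamma$ and
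$\rho(c)\leq\la$, where the inequality is strict if $\eps(\la)=+$. In
particular, $J(b)\in\R'[\Gamma]$. On the other hand,
$T(b)/T(b)^\Gamma\in\Delta^\asc(\R)$ has no weights in $\Gamma$. So its image
$I'(b)/J(b)$ is a union of subcomodules filtered by the $N(c)$ with
$c\notin\B_\Gamma$. As $\soc N(c)=L'(c)$, this image has no non-zero subcomodule
in $\R'[\Gamma]$. Therefore $J(b)$ is the largest subcomodule of $I'(b)$ in
$\R'[\Gamma]$, so it is the injective hull of $L'(b)$ in that category.

This holds for all $b\in\B_\Gamma$, so $\R'[\Gamma]$ has enough injectives and is
finite. By (\ref{last}) and the multiplicities just computed, the dual of
Lemma~\ref{recog} applies to $\R'[\Gamma]$, with the order $\geq$ and the sign
function $-\eps$. It shows that $\R'[\Gamma]$ is $(-\eps)$-stratified with
$\nabla'(b)\cong G\Delta(b)$. As $\Gamma$ runs over the finite lower sets of
$(\Lambda,\geq)$, this gives (RC1). Finally, (RC2) follows from Step 1.
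\end{proof}

\end{document}
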